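# Limit laws for string-length period searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** String-length methods, introduced by Lafler and Kinman in 1965, search for the period of an irregularly sampled signal by folding the data at each trial period and summing the differences between neighboring observations. This paper gives their large sample theory. For $n$ observations over a time span $T$, the frequency estimator is asymptotically normal at the rate $T(n\log n)^{1/4}$, far below the attainable rate $Tn^{1/2}$. When the search range contains several multiples of the period, the $k$th multiple is selected with limiting probability proportional to $1/k$. The false alarm probability of a search over a continuum of frequencies is found in closed form. It is asymptotically distribution-free and involves the observation times only through their number and Gini's mean difference. We also obtain a confidence set free of nuisance parameters and the sharp threshold for detecting weak signals.

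## 1. Introduction

We study estimation and detection of the frequency $\nu_0$ in the periodic regression model
$$Y_i=g(\nu_0t_i)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$
where $g$ is an unknown function of period one and the times $t_i$ are scattered over $[0,T]$. For a trial frequency $\nu$, place the observations on a circle at their *phases* $x_i=\nu t_i \bmod 1$. Let $G_\nu$ be the cycle joining each observation to the next, with ties resolved by right continuity in $\nu$. The *string-length statistic* is
$$S(\nu)=\sum_{\{i,j\}\in G_\nu}|Y_i-Y_j|^p,\qquad p\in\{1,2\},\tag{2}$$
and the frequency is estimated by minimizing $S$ over an interval. The case $p=2$ is due to Lafler and Kinman [14]. The case $p=1$ is asymptotically equivalent to the methods of Burke, Rolland and Boy [2] and Dworetsky [6].

These methods are standard tools in the study of variable stars, since they need neither a model for the light curve nor a smoothing parameter; see [5]. In the comparison of Graham et al. [10], string length was the most reliable method for Algol-type eclipsing binaries. Their theory, however, has been confined to a single trial frequency, where (2) is a serial statistic of the kind studied by von Neumann [18] and Wald and Wolfowitz [19]. To our knowledge, no rate of convergence or limit distribution is known for the minimizer. The null distribution of the minimum, which gives the false alarm probability of a search, has also been unknown, and is assessed by simulation or resampling [8, 16].

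Much more is known about smooth criteria. Hall, Reimann and Rice [11] and Gassiat and Lévy-Leduc [7] constructed efficient estimators of the period using smoothing parameters. Baluev [1] used Rice's formula to approximate the false alarm probability of the least-squares periodogram. Those arguments do not apply to $S$, a step function with about $n^2T$ jumps.

We solve both problems for randomly sampled times. The signal produces a parabolic dip in $S$ of width $1/T$. The noise, in contrast, decorrelates on the much finer scale $1/(nT)$, and its correlation has a cusp like that of an Ornstein–Uhlenbeck process. The minimizer is therefore the location of the most extreme among about $n^{3/4}$ nearly independent fluctuations. An extreme value analysis is complicated by resonances: cycles at distant frequencies, such as $\nu$ and $2\nu$, can have many edges in common. We control these by a Diophantine argument, and then use Gaussian approximation techniques for maxima [3, 4, 12, 13] and classical Gaussian extreme value theory [15].

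Section 2 treats estimation, Section 3 false alarm probabilities, and Section 4 weak signals. Section 5 contains concluding remarks, and Section 6 the proofs.

## 2. Estimation of the frequency

The search interval $I=[a,b]$, with $0<a<b$, and the frequency $\nu_0>0$ are fixed. We use the following conditions.

- **(A1)** $t_i=TV_i$, where the $V_i$ are i.i.d. on $[0,1]$ with a density $f$ of bounded variation, and $\log T/\log n\to\beta\in(0,\infty)$.
- **(A2)** The $\varepsilon_i$ are i.i.d., independent of the times, with mean zero, variance $\sigma^2>0$ and finite moments of all orders. If $p=1$, they have a square-integrable density $f_\varepsilon$.
- **(A3)** $g$ is continuously differentiable, with smallest positive period one. The set $\mathcal K=\{k\in\mathbb N:\nu_0/k\in I\}$ is nonempty, and no $\nu_0/k$ is an endpoint of $I$.

Write $\rho(x)=|x|^p$, $\rho_1(x)=E\rho(x-\varepsilon_1)$, $m(x)=E\rho(x+\varepsilon_1-\varepsilon_2)$ and
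$$h(x,y)=\rho(x-y)-\rho_1(x)-\rho_1(y)+m(0).$$
The constants in our results are
$$\tau^2=Eh(\varepsilon_1,\varepsilon_2)^2,\qquad \kappa=\lim_{x\to0}\frac{m(x)-m(0)}{x^2},$$
$$J=\operatorname{Var}(V_1)\int_0^1g'(x)^2\,dx,\qquad \gamma=E|V_1-V_2|.$$
For $p=2$, $\tau=2\sigma^2$ and $\kappa=1$. For $p=1$, $\tau$ is the distance variance of the errors, which is positive [17]. In that case $m(x)-m(0)=E(|x|-|\varepsilon_1-\varepsilon_2|)^+$, so $\kappa=\int f_\varepsilon^2$. In both cases $m(x)>m(0)$ for $x\ne0$.

Let $\hat\nu\in I$ be any estimator satisfying
$$S(\hat\nu)\le\min_I S+o_P\big((n/\log n)^{1/2}\big),\tag{3}$$
and let $\hat k\in\mathcal K$ minimize $|k\hat\nu-\nu_0|$.

**Theorem 2.1.** *Under* (A1)–(A3),
$$\Big(\hat k,\ (6n\log n)^{1/4}\,T\,(\hat k\hat\nu-\nu_0)\Big)\ \xrightarrow{d}\ (K,\xi),$$
*where $K$ and $\xi$ are independent,*
$$P(K=k)=\frac{1/k}{\sum_{j\in\mathcal K}1/j},\quad k\in\mathcal K,\qquad\text{and}\qquad \xi\sim N\Big(0,\frac{\tau}{2\kappa J}\Big).$$

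### Remarks

1. For the Lafler–Kinman estimator the limiting variance is $\sigma^2/J$. With normal errors and $g$ known up to a phase shift, the information bound for $T\nu_0$ is asymptotically $\sigma^2/(nJ)$. So when $\mathcal K=\{1\}$, the estimator performs like an efficient one based on only $(6n\log n)^{1/2}$ observations.

2. Practitioners know that multiples of the period are often reported [10]. The theorem shows that the chance of this depends neither on $g$ nor on the noise. If $\mathcal K=\{1,2\}$, the double period is selected with limiting probability $1/3$.

3. The geometric string length is the sum over edges of $\{(Y_i-Y_j)^2/A^2+(\text{phase gap})^2\}^{1/2}$. Here $A$ is a constant in [2] and twice the range of the responses in [6]. The gaps sum to one, so $A$ times this length differs from (2), with $p=1$, by at most $A$. Since $A=o_P(n^{1/4})$, both estimators satisfy (3).

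4. For normal errors, the limiting variance with $p=1$ is $(4\pi/3+4-4\sqrt3)^{1/2}\approx1.12$ times that with $p=2$.

A Wald interval would require an estimate of $\int g'^2$ and knowledge of $\hat k$. Both can be avoided. Put $v_n=(\tfrac32\log n)^{1/2}$, and let $z_\alpha$ be the upper $\alpha$-quantile of $N(0,1)$.

**Theorem 2.2.** *Suppose that* (A1)–(A3) *hold, $p=2$ and $\nu_0\in(a,b)$. The set*
$$\mathcal C_n=\Big\{\nu\in I:\ S(\nu)\le\Big(1+\frac{v_n+z_\alpha}{\sqrt n}\Big)\min_I S\Big\}$$
*satisfies $P(\nu_0\in\mathcal C_n)\to1-\alpha$. All of its points lie within $O_P(T^{-1}(\log n/n)^{1/4})$ of $\{\nu_0/k:k\in\mathcal K\}$.*

## 3. False alarm probabilities

Let $U$ be the average of $|Y_i-Y_j|^p$ over pairs $i<j$. Let $\hat\tau^2$ be the mean square of the entries of the matrix $(|Y_i-Y_j|^p)$ after centering its rows and columns. For $p=2$ this gives $\hat\tau=2n^{-1}\sum(Y_i-\bar Y)^2$. The standardized periodogram and its maximum are
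$$R(\nu)=\frac{nU-S(\nu)}{\hat\tau\sqrt n},\qquad M=\max_I R .$$
Let $\phi$ be the standard normal density, and put $N=\gamma\,nT(b-a)$.

**Theorem 3.1.** *If* (A1) *and* (A2) *hold and $g$ is constant, then*
$$\sup_{z\ge1}\big|P(M\le z)-\exp\{-Nz\phi(z)\}\big|\to0 .$$
*Equivalently, $\sqrt{2\log N}\,(M-\sqrt{2\log N})-\frac12\log(\pi^{-1}\log N)$ converges in distribution to the standard Gumbel law.*

### Remarks

1. Let $\hat N$ be $n(b-a)$ times the average of $|t_i-t_j|$ over pairs. Then $\hat N/N\to1$ in probability, so
$$1-\exp\{-\hat NM\phi(M)\}$$
is an asymptotically uniform $p$-value. It requires no simulation.

2. The limit is that of the maximum of about $2N\log N$ independent standard normal variables. This exceeds the number $T(b-a)$ of Fourier frequencies in $I$ by a factor of order $n\log n$. If $M$ is calibrated by any fixed multiple of the latter number, the false alarm probability tends to one.

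## 4. Detection of weak signals

Take $p=2$, and consider the test that rejects when $M>z_n$, where $z_n>1$ solves $Nz_n\phi(z_n)=-\log(1-\alpha)$. By Theorem 3.1 it has asymptotic level $\alpha$.

**Theorem 4.1.** *Suppose that* (A1) *and* (A2) *hold and $\nu_0\in(a,b)$. Let $g$ be continuously differentiable and of period one, with $\int_0^1g=0$ and $\int_0^1g^2=1$. For fixed $d>0$, let*
$$Y_i=\delta_ng(\nu_0t_i)+\varepsilon_i,\qquad \delta_n^2=d\,\sigma^2\Big(\frac{2\log n}{n}\Big)^{1/2}.$$
*The power of the test tends to $1$ if $d>\sqrt{1+\beta}-1$, and to $\alpha$ if $d<\sqrt{1+\beta}-1$.*

The term $\sqrt{1+\beta}$ is the cost of searching about $nT$ effectively independent frequencies. The term $-1$ appears because about $n$ of them lie within the signal's own peak. For a constant sampling rate, $\beta=1$ and the threshold is $\sqrt2-1$, whatever the shape of the signal.

## 5. Concluding remarks

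We have found the limit laws of both the location and the depth of the minimum of the string length. They show that using only nearest neighbors in phase changes the rate of convergence, and not just the asymptotic variance.

The results concern the optimum over the whole interval $I$, which is computable because $S$ is a step function. A search restricted to a grid of spacing comparable to $1/T$ is a different procedure. Condition (A1) allows a fixed number of gaps in the observing schedule, but not a nightly cadence, which creates aliases. Finally, extreme value limits are typically approached slowly, and we have not assessed finite sample accuracy.

## 6. Proofs

We first study how $G_\nu$ changes with $\nu$. We then prove an extreme value theorem for the noise and analyze the drift caused by the signal. The four theorems follow from these ingredients.

### 6.1. Preliminaries

Throughout, $n$ is large, and $c,C$ are positive constants that depend neither on $n$ nor on the frequencies. We write $\|x\|$ for the distance to the nearest integer, $\|\cdot\|_q$ for the $L^q$ norm, and $\sum_\nu$ for summation over the edges $\{i,j\}$ of $G_\nu$.

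We write $X_n\prec y_n$ if, for every $\eta>0$, $P(|X_n|>n^\eta y_n)$ tends to zero faster than any power of $n$. By Markov's inequality, the maximum of polynomially many variables is $\prec y_n$ if each has $L^q$ norm at most $C_qy_n$ for every $q$.

Let $F$ be a function of independent variables, and let $F^{(i)}$ be its value after resampling the $i$th one. Burkholder's inequality, applied to the Doob martingale, gives
$$\|F-EF\|_q\le C_q\Big(\sum_i\|F-F^{(i)}\|_q^2\Big)^{1/2},\qquad q\ge2.\tag{4}$$

The *distance* between frequencies $\nu,\nu'$ means $s=nT|\nu-\nu'|$. Divide $I$ into $\lceil nT(b-a)\rceil$ equal intervals, called *cells*. In this metric their length is at most one and tends to one.

Riemann sums of mesh $1/(\nu T)$ for the functions $f(v)$, $vf(v)$ and $v^2f(v)$ have error $O(1/T)$. Hence the density $p_\nu$ of the phase $x_1$ satisfies, uniformly in $x$ and $\nu\in I$,
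$$p_\nu(x)=1+O(1/T),\qquad E(V_1^j\mid x_1=x)=EV_1^j+O(1/T),\quad j=1,2.\tag{5}$$
The density $\bar f(y)=2\int f(v)f(v+y)\,dv$ of $|V_1-V_2|$ is Lipschitz on $[0,\infty)$, and $\bar f(0)>0$.

Put $\ell=(\log n)^2/n$. Outside an event whose probability is smaller than any power of $1/n$,
$$\|\nu(t_i-t_j)\|\le\ell\quad\text{for all }\nu\in I\text{ and }\{i,j\}\in G_\nu.\tag{6}$$
Indeed, divide the circle into $\lceil8/\ell\rceil$ equal arcs. By (5) and a union bound, each arc contains a phase at each cell endpoint. Within a cell, each phase moves by at most $1/n$.

### 6.2. Overlap of the cycles

A pair $\{i,j\}$ *crosses* at $\nu$ if $\nu(t_i-t_j)$ is an integer. Almost surely, distinct pairs cross at distinct frequencies. A crossing exchanges two neighbors and so replaces two edges. There are $O(n^2T)$ crossings, and hence $O(n^2T)$ distinct cycles. Let $X(\nu,\nu')$ count the crossings in $(\nu,\nu']$, and put
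$$r(\nu,\nu')=n^{-1}E|G_\nu\cap G_{\nu'}|,$$
where cycles are regarded as sets of edges.

**Lemma 6.1.** *For $\nu<\nu'$ at distance $s\le1$, the count $X=X(\nu,\nu')$ satisfies*
$$EX=\tfrac12(n-1)s\{\gamma+O(1/T)\},\qquad\|X-EX\|_q\le C_q\sqrt n.$$
*Moreover, $1-r(\nu,\nu')=\gamma s+O(s^2+s/T+s/n)$.*

*Proof.* Each pair crosses at most once. The pair $\{1,2\}$ crosses exactly when $|V_1-V_2|\in[y_k,y_k\nu'/\nu)$ for some $k\ge1$, where $y_k=k/(T\nu')$. This has probability
$$\frac{\nu'-\nu}{\nu}\sum_{k:\,y_k\le1}y_k\{\bar f(y_k)+O(1/T)\}=\frac sn\{\gamma+O(1/T)\},$$
which gives $EX$.

A crossing requires $\|\nu(t_1-t_2)\|\le s/n$. By (5),
$$P(\{1,2\}\text{ crosses}\mid t_1)\le Cs/n.\tag{7}$$
Given $t_i$, the number of crossings involving $i$ is therefore binomial with bounded mean. The moment bound follows from (4).

Clearly $|G_\nu\setminus G_{\nu'}|\le2X$. Call a crossing of $\{i,j\}$ *isolated* if none of $i$, $j$ and their neighbors in $G_\nu$ takes part in another crossing in $(\nu,\nu']$. A segment $i^-,i,j,j^+$ of $G_\nu$ then becomes the segment $i^-,j,i,j^+$ of $G_{\nu'}$. Two edges are lost, and different isolated crossings account for different edges. Thus $|G_\nu\setminus G_{\nu'}|\ge2(X-X')$, where $X'$ counts the nonisolated crossings.

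By (7), the expected number of pairs of crossings sharing an index is at most $n^3(Cs/n)^2$. Any other nonisolated crossing yields distinct $i,j,k,l$ such that $\{i,j\}$ and $\{k,l\}$ cross and $\{i,k\}\in G_\nu$. Then $i$ and $k$ are also neighbors after $j$ and $l$ are deleted. That event has probability $2/(n-3)$ and does not involve $t_j$ or $t_l$. Conditioning on the other times and using (7), the expected number of such quadruples is at most $n^4(Cs/n)^2\cdot2/(n-3)$. Hence $EX'\le Cns^2$, and the last assertion follows. ∎

**Lemma 6.2.** *Let $\psi$ be symmetric and bounded uniformly in $n$, and put $\Psi(\nu)=\sum_\nu\psi(t_i,t_j)$. Then $\sup_I|\Psi-E\Psi|\prec\sqrt n$. Also, $|E\Psi(\nu)-E\Psi(\nu')|\le Cns$ at distance $s\le1$.*

*Proof.* Resampling one time replaces at most three edges. By (4), $\|\Psi(\nu)-E\Psi(\nu)\|_q\le C_q\sqrt n$ for each $\nu$. Moreover, $|\Psi(\nu)-\Psi(\nu')|\le CX(\nu,\nu')$. Lemma 6.1 now gives the second assertion, and gives the first when applied on a grid of mesh $n^{-1/2}$. ∎

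For distant frequencies we need two elementary facts. The second is a standard lemma going back to Vinogradov; compare [9, Lemma 3.2].

**Lemma 6.3.** *Let $\alpha\in\mathbb R$ and $K\in\mathbb N$.*

(a) *At least $K/2$ integers $k\in[1,2K]$ satisfy $\|k\alpha\|\ge\frac12\min(K\|\alpha\|,\frac14)$.*

(b) *Suppose that at least $\delta K\ge2$ integers $k\in[1,K]$ satisfy $\|k\alpha\|\le\eta$, where $\eta\le\delta/8$. Then $\|k_0\alpha\|\le32\eta/(\delta^2K)$ for some integer $1\le k_0\le2/\delta$.*

*Proof.* (a) Let $k_*$ be the largest $k\le K$ with $k\|\alpha\|\le1/2$. Then $\|k_*\alpha\|\ge\min(K\|\alpha\|,1/4)$. For each $k\le K$, one of $k$ and $k+k_*$ therefore qualifies, and no integer arises more than twice.

(b) Two of the given integers differ by some $k_0\le2/\delta$, and $y=\|k_0\alpha\|\le2\eta$. Suppose $y>0$. Along a residue class modulo $k_0$, the numbers $k\alpha$ agree modulo one with an arithmetic progression of step $\pm y$ and span at most $Ky/k_0$. This progression meets at most $Ky/k_0+2$ intervals $[j-\eta,j+\eta]$, $j\in\mathbb Z$. It has at most $2\eta/y+1\le4\eta/y$ terms in each. Summing over classes gives $\delta K\le4\eta K+8k_0\eta/y$, which implies the bound. ∎

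**Lemma 6.4.** (a) *For each $s_0>0$ there is $\delta>0$ such that, for large $n$, $r(\nu,\nu')\le1-\delta$ at all distances $s\ge s_0$.*

(b) *Let $0<\theta<\min(1,\beta)$. For large $n$ and every $\nu\in I$, the set $\{\nu'\in I:r(\nu,\nu')>n^{-\theta}\}$ meets at most $n^{5\theta}$ cells.*

*Proof.* Put $t=|t_1-t_2|$ and $\alpha=\nu'/\nu$.

(a) By symmetry take $\nu'<\nu$, so that $\|\alpha\|\ge s_0/(bnT)$. Choose $v>0$ with $\bar f\ge c$ on $[0,v]$, and let $K=\lfloor avT/3\rfloor$. By Lemma 6.3(a), at least $K/2$ integers $k\in[1,2K]$ satisfy $\|k\alpha\|\ge2y/n$, for a constant $y\in(0,1)$.

Put $x=(1-e^{-y/3})/4<y$. With probability at least $cx/n$, we have $|\nu t-k|\le x/n$ for one of these $k$. On this event $\|\nu t\|\le x/n$ and $\|\nu't\|\ge y/n$. Condition on such $t_1,t_2$. By (5), the probability that $\{1,2\}\notin G_\nu$ is at most $2x$. If $\{1,2\}\in G_{\nu'}$, one of the two arcs between their phases is empty, and this has probability at most
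$$(1-y/(2n))^{n-2}+(3/4)^{n-2}\le e^{-y/3}=1-4x .$$
Consequently,
$$1-r(\nu,\nu')=\tfrac12(n-1)P(\{1,2\}\in G_\nu\setminus G_{\nu'})\ge cx^2.$$

(b) By (6), $r(\nu,\nu')\le nP(\|\nu t\|\le\ell,\ \|\nu't\|\le\ell)+1/n$. On the event in this bound, $|\nu t-k|\le\ell$ for an integer $0\le k\le K=\lceil bT\rceil+1$ satisfying $\|k\alpha\|\le\eta=(1+b/a)\ell$. The density of $t$ is at most $C/T$, so
$$r(\nu,\nu')\le\frac{C(\log n)^2}{T}\big(1+\#\{1\le k\le K:\|k\alpha\|\le\eta\}\big)+\frac1n .$$
If $r(\nu,\nu')>n^{-\theta}$, Lemma 6.3(b) therefore applies with $\delta=n^{-\theta}(\log n)^{-3}$. It places $\alpha$ within $C\ell/(\delta^2T)$ of one of $O(\delta^{-2})$ fractions. Each fraction accounts for $O(\delta^{-2}(\log n)^2)$ cells, and the total is at most $n^{5\theta}$. ∎

### 6.3. Extremes of the noise process

Every vertex of $G_\nu$ has degree two. Hence
$$\sum\nolimits_\nu\rho(\varepsilon_i-\varepsilon_j)=S_0-\tau\sqrt n\,Z(\nu),\qquad Z(\nu)=-\frac1{\tau\sqrt n}\sum\nolimits_\nu h(\varepsilon_i,\varepsilon_j),\tag{8}$$
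where $S_0=2\sum_i\rho_1(\varepsilon_i)-nm(0)$ does not depend on $\nu$. Since $Eh(x,\varepsilon_1)=0$, terms from different edges are uncorrelated given the times. So $Z$ has mean zero, variance one and covariance $r$. Let $M_l$ be the supremum of $Z$ over the $l$th cell.

**Proposition 6.1.** *Assume* (A1) *and* (A2), *and fix $c_0>0$. For any deterministic levels $w_l=w_{l,n}\in[c_0\sqrt{\log n},\infty]$,*
$$P(M_l\le w_l\text{ for all }l)=e^{-\Lambda_n}+o(1),\qquad\Lambda_n=\gamma\sum_lw_l\phi(w_l),$$
*where infinite levels contribute zero to the sum.*

*Proof.* Passing to subsequences, assume $\Lambda_n\to\Lambda\in[0,\infty]$. Each summand is uniformly $o(1)$, so the case $\Lambda=\infty$ follows from the finite case by discarding cells. Replacing all levels above $\log n$ by $\log n$, or all by $\infty$, changes $\Lambda_n$ by $o(1)$. By monotonicity we may thus assume that all finite levels are at most $\log n$, and ignore the other cells. Shifting the levels by $O(n^{-c})$ then leaves $\Lambda$ unchanged.

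Fix $0<\eta<\gamma/2$. By Lemma 6.1 there is $s_0\in(0,\eta)$ such that, for large $n$,
$$e^{-(\gamma+\eta)s}\le r(\nu,\nu')\le e^{-(\gamma-\eta)s},\qquad s\le s_0.\tag{9}$$
Take $\delta$ from Lemma 6.4(a), reduced if necessary so that $e^{-(\gamma-\eta)s_0}\le1-\delta$. Fix $0<\theta<\min(1,\beta,c_0^2\delta/40)$. Divide each cell into $H=\lceil n^{\theta/4}\rceil$ equal parts, and call their left endpoints $\nu_j$ grid points. Write $Z_j=Z(\nu_j)$, and let $w_j$ now denote the level of the cell containing $\nu_j$.

*Step 1: discretization.* By Lemma 6.1, the largest number $X^*$ of crossings in one part is $\prec n/H$. Condition on the times. If $\nu$ is in the part beginning at $\nu_j$, then $Z(\nu)-Z_j$ is a centered sum over at most $4X^*$ edges. By (4), its conditional $L^q$ norm is at most $C_q(X^*/n)^{1/2}$. There are polynomially many distinct differences, so their maximum absolute value is $\prec H^{-1/2}$. This error is absorbed by shifting the levels. The same holds for the Ornstein–Uhlenbeck processes used below, whose oscillation over an interval of length $1/H$ has $L^q$ norm $O(H^{-1/2})$.

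*Step 2: Gaussian approximation.* We use the smooth maximum of [3] with exchangeable pairs, as in [4, 12]. Regard $Z=(Z_j)$ as a vector, and let $W$ be an independent centered Gaussian vector with the same covariance $(r_{jk})$. Let $Z+\Delta^i$ be obtained from $Z$ by replacing $\varepsilon_i$ with an independent copy $\varepsilon_i'$.

Degeneracy of $h$ gives $\sum_iE(\Delta^i\mid t_1,\varepsilon_1,\dots,t_n,\varepsilon_n)=-2Z$. Exchangeability gives $E\Delta_j^i\{\varphi(Z+\Delta^i)+\varphi(Z)\}=0$ for Lipschitz $\varphi$. Therefore
$$EZ_j\varphi(Z)=\frac14\sum_iE\Delta_j^i\{\varphi(Z+\Delta^i)-\varphi(Z)\}.\tag{10}$$
In particular, $\Gamma_{jk}=\frac14\sum_i\Delta_j^i\Delta_k^i$ has mean $r_{jk}$.

We have $|\Delta_j^i|\le Cn^{-1/2}\max_l(1+|\varepsilon_l|+|\varepsilon_l'|)^2$, and each moment of this maximum is $n^{o(1)}$. Resampling one triple $(t_l,\varepsilon_l,\varepsilon_l')$ changes at most nine summands of $\Gamma_{jk}$: those indexed by $l$ and by its old and new neighbors in the two cycles. By (4), $\|\Gamma_{jk}-r_{jk}\|_q\le n^{-1/2+o(1)}$ for every $q$. Hence
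$$E\max_{j,k}|\Gamma_{jk}-r_{jk}|+\sum_iE\max_j|\Delta_j^i|^3\le n^{-1/2+o(1)}.\tag{11}$$

Let $B=n^{1/10}$. Choose a smooth nonincreasing $\chi$ equal to one on $(-\infty,1/2]$ and zero on $[1,\infty)$, and set
$$F(z)=\chi\Big(n^{1/20}B^{-1}\log\sum_je^{B(z_j-w_j)}\Big).$$
For large $n$,
$$\mathbf 1\{\max_j(z_j-w_j)\le0\}\le F(z)\le\mathbf 1\{\max_j(z_j-w_j)\le n^{-1/20}\}.$$
Direct differentiation bounds the sums of the absolute second and third partial derivatives of $F$ by $CB^2$ and $CB^3$.

Differentiate $EF(\sqrt y\,Z+\sqrt{1-y}\,W)$ in $y\in(0,1)$. Apply (10) and Taylor's formula to the terms containing $Z_j$, and Gaussian integration by parts to those containing $W_j$. The derivative equals
$$\frac12\sum_{j,k}E\big[(\Gamma_{jk}-r_{jk})\,\partial_{jk}F(\sqrt y\,Z+\sqrt{1-y}\,W)\big]+O\Big(B^3\sum_iE\max_j|\Delta_j^i|^3\Big).$$
By (11), $EF(Z)-EF(W)\to0$, uniformly in the levels. We may therefore replace $Z$ by $W$, at the cost of shifting the levels by $\pm n^{-1/20}$.

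*Step 3: comparison with independent cells.* We use two results from [15]. The first (Theorem 4.2.1) states that, for Gaussian vectors $W^1,W^0$ with standard normal coordinates and correlations $r^1,r^0$,
$$P(W^1\le w)-P(W^0\le w)\le\frac1{2\pi}\sum_{j<k}\frac{(r^1_{jk}-r^0_{jk})^+}{(1-\varrho_{jk}^2)^{1/2}}\,(a_ja_k)^{1/(1+\varrho_{jk})},\tag{12}$$
where $a_j=e^{-w_j^2/2}$ and $\varrho_{jk}=\max(|r^1_{jk}|,|r^0_{jk}|)$. The second is Pickands' formula (Theorem 12.2.9). If $O_\lambda$ is the centered stationary Gaussian process with covariance $e^{-\lambda|s|}$, then for fixed $y>0$,
$$P\big(\max_{[0,y]}O_\lambda>w\big)\sim\lambda y\,w\phi(w),\qquad w\to\infty.\tag{13}$$

For a lower bound on $P(W\le w)$, take $W^0=W$ and form $W^1$ from independent copies of $O_{\gamma+\eta}$, one on each cell. For an upper bound, first discard the grid points within distance $s_0$ of the right end of their cell. Then take $W^1=W$ and form $W^0$ from independent copies of $O_{\gamma-\eta}$. In both comparisons, pairs at distance at most $s_0$ contribute nothing to (12), by (9) and $r\ge0$. All other pairs have $\varrho_{jk}\le1-\delta$.

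Note that $\sum_ja_j\le CH$ and $\max_ja_j\le n^{-c_0^2/3}$. If $\varrho_{jk}\le n^{-\theta}$, then $(a_ja_k)^{1/(1+\varrho_{jk})}\le2a_ja_k$, because the levels are $O(\log n)$. These pairs contribute $O(n^{-\theta}H^2)=o(1)$.

By Lemma 6.4(b), each $j$ has $O(n^{5\theta}H)$ partners $k$ with $\varrho_{jk}>n^{-\theta}$. Since $(a_ja_k)^{1/(2-\delta)}\le a_j^{1+\delta/2}+a_k^{1+\delta/2}$, these pairs contribute
$$O\big(n^{5\theta}H^2n^{-c_0^2\delta/6}\big)=o(1).$$

Thus the right side of (12) tends to zero in both comparisons. By independence, (13) and Steps 1 and 2, every limit point of the probability in the proposition lies between $\exp\{-(1+\eta/\gamma)\Lambda\}$ and $\exp\{-(1-\eta/\gamma)(1-2\eta)\Lambda\}$. Let $\eta\to0$. ∎

Step 2, applied to a single coordinate, also shows that
$$Z(\nu)\xrightarrow{d}N(0,1)\quad\text{for each fixed }\nu\in I.\tag{14}$$

### 6.4. The drift

Write $g_i=g(\nu_0t_i)$ and
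$$D(\nu)=\sum\nolimits_\nu(g_i-g_j)^2,\qquad Q(\nu)=\sum\nolimits_\nu\{m(g_i-g_j)-m(0)\}.$$
Since $g$ is bounded, $cD\le Q\le CD$. Define the remainder $\Xi$ by
$$S(\nu)=S_0-\tau\sqrt n\,Z(\nu)+Q(\nu)+\Xi(\nu).\tag{15}$$
Given the times, $\Xi(\nu)$ is a sum of centered edge terms, each bounded by $C|g_i-g_j|(1+|\varepsilon_i|+|\varepsilon_j|)$. By (4), its conditional $L^q$ norm is at most $C_qD(\nu)^{1/2}$. A union bound over the distinct cycles shows that, with probability tending to one,
$$|\Xi(\nu)|\le n^{1/10}D(\nu)^{1/2}\le Cn^{-1/10}Q(\nu)+n^{3/10}\quad\text{for all }\nu\in I.\tag{16}$$

Given the phases at a fixed $\nu$, the cycle is determined and the times are independent. With $\mu_\nu(x)=E(g_1\mid x_1=x)$, it follows that
$$ED(\nu)=2nE\operatorname{Var}(g_1\mid x_1)+E\sum\nolimits_\nu\{\mu_\nu(x_i)-\mu_\nu(x_j)\}^2.\tag{17}$$

Let $k(\nu)\in\mathcal K$ minimize $|k\nu-\nu_0|$, and put $u=u(\nu)=T\{k(\nu)\nu-\nu_0\}$.

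**Lemma 6.5.** *Assume* (A1)–(A3). *For every $\eta>0$ there are $u_0,c>0$ such that, with probability tending to one, the following hold for all $\nu\in I$:*
$$|Q(\nu)-2\kappa Jnu^2|\le\eta nu^2+1\quad\text{if }|u|\le u_0,\qquad Q(\nu)\ge cn\quad\text{if }|u|>u_0.$$

*Proof.* First let $|u|\le u_0$, and write $k=k(\nu)$. Let $\omega$ be the modulus of continuity of $g'$ at $u_0$. We have $\nu_0t_i\equiv kx_i-uV_i\pmod1$. On the event (6), each edge therefore satisfies
$$g_i-g_j=-u\,g'(\nu_0t_i)(V_i-V_j)+O(|u|\omega+\ell).$$
Squaring and symmetrizing gives
$$D(\nu)=u^2\sum\nolimits_\nu\psi(t_i,t_j)+O\big(n(u^2\omega+|u|\ell+\ell^2)\big),$$
where $\psi(t_i,t_j)=\frac12\{g'(\nu_0t_i)^2+g'(\nu_0t_j)^2\}(V_i-V_j)^2$.

Now $g'(\nu_0t_i)=g'(kx_i)+O(\omega)$. Conditioning on the phases and using (5),
$$E\sum\nolimits_\nu\psi(t_i,t_j)=n\{2J+O(\omega+1/T)\}.$$
By Lemma 6.2, the sum differs from its mean by $o_P(n)$, uniformly in $\nu$. Since $|g_i-g_j|\le C(u_0+\ell)$ on every edge, $Q$ and $\kappa D$ agree to any prescribed relative accuracy when $u_0$ is small. The first assertion follows by taking $u_0$ small, because $n\ell^2\to0$ and $|u|\ell\le\eta'u^2+\ell^2/\eta'$ for every $\eta'>0$.

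Next let $|u|>u_0$, and put $\alpha=\nu_0/\nu$. Integers outside $\mathcal K$ are bounded away from $[\nu_0/b,\nu_0/a]$, so $\|\alpha\|\ge u_0/(bT)$. Given $x_1=x$, the variable $\nu t_1$ equals $j+x$ with probability $f((j+x)/(\nu T))/\{\nu Tp_\nu(x)\}$. Writing the conditional variance as a sum over pairs of values gives
$$E\operatorname{Var}(g_1\mid x_1)\ge\frac c{T^2}\sum_{j\ge1}\int f\Big(\frac y{\nu T}\Big)f\Big(\frac{y+j}{\nu T}\Big)\{g(\alpha y+j\alpha)-g(\alpha y)\}^2dy .$$
The density $f$ is bounded away from zero on some interval, of length $2v$ say. Let $K=\lfloor avT/2\rfloor$. For $j\le2K$, both density factors are bounded below on an interval of length at least $avT$. This interval contains at least $cT$ periods of $y\mapsto g(\alpha y)$.

Also, $\int_0^1\{g(x+y)-g(x)\}^2dx\ge c\|y\|^2$. Indeed, this integral is continuous and periodic in $y$, positive off the integers by (A3), and asymptotic to $y^2\int g'^2$ at zero. Thus Lemma 6.3(a) gives
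$$E\operatorname{Var}(g_1\mid x_1)\ge\frac cT\sum_{j\le2K}\|j\alpha\|^2\ge c'>0 .$$
The second assertion follows from (17) and Lemma 6.2. ∎

### 6.5. Proof of Theorem 2.1

Put
$$\sigma_n=\Big(\frac{\tau}{2\kappa J}\Big)^{1/2}(6n\log n)^{-1/4},\qquad\zeta(\nu)=u(\nu)/\sigma_n,$$
and let $w_n>1$ solve $\gamma n\sigma_nw_n\phi(w_n)=1$. Then $w_n^2=\frac32\log n+O(\log\log n)$, so $w_n=v_n+o(1)$. Define the rescaled criterion
$$L(\nu)=v_n\Big\{\frac{S_0-S(\nu)}{\tau\sqrt n}-w_n\Big\}=v_n\{Z(\nu)-w_n\}-d_n(\nu),$$
where $d_n=v_n(Q+\Xi)/(\tau\sqrt n)$. By (3), $L(\hat\nu)\ge\sup_IL-o_P(1)$.

The scale $\sigma_n$ is chosen so that $v_n\cdot2\kappa Jnu^2/(\tau\sqrt n)=\zeta^2/2$. By Lemma 6.5 and (16), for every $A>0$,
$$\sup_{|\zeta(\nu)|\le A}|d_n(\nu)-\zeta(\nu)^2/2|\xrightarrow{P}0,\tag{18}$$
and, with probability tending to one,
$$d_n(\nu)\ge\min\{\zeta(\nu)^2/4,\ n^{1/3}\}-1\quad\text{for all }\nu\in I.\tag{19}$$

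For $B\subset\mathcal K\times\mathbb R$, let $L^*(B)$ be the supremum of $L(\nu)$ over $(k(\nu),\zeta(\nu))\in B$. Let $\pi$ be the measure with density $k^{-1}e^{-\zeta^2/2}$ on $\{k\}\times\mathbb R$.

Near $\nu_0/k$, a cell has length $(1+o(1))k/(n\sigma_n)$ in the coordinate $\zeta$. For fixed $y$, the level $w=w_n+(y+\zeta^2/2)/v_n$ satisfies
$$\gamma w\phi(w)=(1+o(1))(n\sigma_n)^{-1}e^{-y-\zeta^2/2},$$
uniformly for bounded $\zeta$. Let $B_1,B_2$ be disjoint finite unions of sets $\{k\}\times(\text{bounded interval})$. Proposition 6.1, (18) and convergence of Riemann sums give
$$P\{L^*(B_1)\le y_1,\ L^*(B_2)\le y_2\}\to\exp\{-e^{-y_1}\pi(B_1)-e^{-y_2}\pi(B_2)\}.\tag{20}$$
The boundedly many cells containing endpoints of the intervals are negligible, by the same proposition.

To treat large $|\zeta|$, fix $y$ and take $A$ large. Assign to each cell meeting $\{|\zeta|>A\}$ the level
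$$w_n+v_n^{-1}\big\{y-1+\min(\zeta_l^2/4,\ n^{1/3})\big\},$$
where $\zeta_l$ is the infimum of $|\zeta|$ on that cell. For $x\ge0$ and large $n$,
$$(w_n+x)\phi(w_n+x)\le w_n\phi(w_n)e^{-v_nx/2}.$$
The cells with $\zeta_l^2/4>n^{1/3}$ contribute $o(1)$, since there are only polynomially many. Hence (19) and Proposition 6.1 imply
$$\limsup_nP\Big\{\sup_{|\zeta(\nu)|>A}L(\nu)>y\Big\}\le C_y\int_{|\zeta|>A-1}e^{-\zeta^2/8}\,d\zeta .\tag{21}$$

By (20) and (21), both $\zeta(\hat\nu)$ and $\sup_IL$ are tight. Now let $B_1,B_2$ partition $\mathcal K\times[-A,A]$, each having positive measure. The limits in (20) are independent Gumbel variables. They are almost surely distinct, and the first is the larger with probability $\pi(B_1)/\pi(B_1\cup B_2)$. Letting $A\to\infty$ with $B_1$ fixed, we obtain
$$P\{(\hat k,\zeta(\hat\nu))\in B_1\}\to\pi(B_1)/\pi(\mathcal K\times\mathbb R).$$
This is the asserted limit law. ∎

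### 6.6. Proof of Theorem 2.2

Since $\sup_IL=O_P(1)$,
$$\min_IS=S_0-\tau\sqrt n\{v_n+o_P(1)\}.$$
By (15), (16) and Lemma 6.5,
$$S(\nu_0)=S_0-\tau\sqrt n\{Z(\nu_0)+o_P(1)\}.$$
For $p=2$ we have $m(0)=\tau$, so $S_0=n\tau+O_P(\sqrt n)$. Therefore
$$\sqrt n\Big\{\frac{S(\nu_0)}{\min_IS}-1\Big\}-v_n=-Z(\nu_0)+o_P(1),$$
and (14) gives the coverage.

Proposition 6.1 shows that $\sup_IZ=O_P(\sqrt{\log n})$. Thus (15) and (16) give $\sup_{\mathcal C_n}Q=O_P(\sqrt{n\log n})$. By Lemma 6.5, $\sup_{\mathcal C_n}|u|=O_P((\log n/n)^{1/4})$. ∎

### 6.7. Proof of Theorem 3.1

Let $U_h$ be the average of $h(\varepsilon_i,\varepsilon_j)$ over pairs. By degeneracy, $nU_h=O_P(1)$. When $g$ is constant, $nU=S_0+nU_h$. Also, $\hat\tau^2$ is the V-statistic estimate of
$$E\rho(\varepsilon_1-\varepsilon_2)^2-2E\rho_1(\varepsilon_1)^2+m(0)^2=\tau^2,$$
so $\hat\tau=\tau+O_P(n^{-1/2})$. By (8),
$$M=\sup_IZ+o_P((\log n)^{-1/2}).$$

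For fixed $y$, the level
$$z=\sqrt{2\log N}+\frac{y+\frac12\log(\pi^{-1}\log N)}{\sqrt{2\log N}}$$
satisfies $Nz\phi(z)\to e^{-y}$. Proposition 6.1, with this level on every cell, gives the Gumbel limit. The uniform statement follows because both functions being compared are nondecreasing on $[1,\infty)$ and the limit law is continuous. ∎

### 6.8. Proof of Theorem 4.1

Define $D$ as in Section 6.4, using $g$ without the factor $\delta_n$. Expanding squares and bounding the cross term as in (16) gives, uniformly in $\nu$,
$$S(\nu)=S_0-\tau\sqrt n\,Z(\nu)+\delta_n^2D(\nu)+O_P(\delta_nn^{3/5}).$$
Since $U$ is twice the sample variance, (5) gives
$$nU=S_0+2n\delta_n^2\{1+O_P(n^{-1/2}+T^{-1})\}+O_P(\delta_n\sqrt n).$$
Also, $\hat\tau=2\sigma^2+O_P(\delta_n^2)$, and $\sup_I|Z|\prec1$ by (4) applied to each cycle. Hence, uniformly in $\nu$,
$$R(\nu)=Z(\nu)+d\sqrt{2\log n}\,\Big\{1-\frac{D(\nu)}{2n}\Big\}+o_P\big((\log n)^{-1/2}\big).\tag{22}$$
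The critical value satisfies $z_n\sim\sqrt{1+\beta}\,\sqrt{2\log n}$.

Suppose first that $d>\sqrt{1+\beta}-1$. On $|\nu-\nu_0|\le1/(T\log n)$, (6) shows that $D(\nu)/n\to0$ uniformly in probability. This interval contains $n^{1+o(1)}$ cells. By Proposition 6.1, the supremum of $Z$ on it is $(1+o_P(1))\sqrt{2\log n}$. So (22) gives $M\ge(1+d+o_P(1))\sqrt{2\log n}$, and the power tends to one.

Now suppose that $d<\sqrt{1+\beta}-1$. We show that the signal affects few cells. Put $e(\nu)=|1-ED(\nu)/(2n)|$. The last term in (17) lies between $0$ and $4nE\mu_\nu(x_1)^2$, and $Eg_1^2=1+O(1/T)$. Thus
$$e(\nu)\le E\mu_\nu(x_1)^2+O(1/T).$$

Let $F(y)=E\{g(\nu_0t_1)\exp(-2\pi\mathrm i\,yt_1)\}$. The Fourier coefficients of $\mu_\nu p_\nu$ are $F(j\nu)$, $j\in\mathbb Z$. By (5) and Parseval's identity,
$$E\mu_\nu(x_1)^2\le2\sum_j|F(j\nu)|^2.$$
Here $F(0)=O(1/T)$, and Plancherel's theorem gives $\int|F|^2\le C/T$. Moreover,
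$$\sum_{j\ne0}\int_a^b|F(j\nu)|^2d\nu=\int|F(y)|^2\sum_{j\ne0:\,y/j\in I}\frac1{|j|}\,dy\le\Big(1+\log\frac ba\Big)\int|F|^2 .$$
Consequently $\int_Ie(\nu)\,d\nu\le C/T$.

Call a cell *exceptional* if $e>(\log n)^{-2}$ somewhere in it. By the Lipschitz bound in Lemma 6.2, each exceptional cell contributes at least $c(\log n)^{-4}/(nT)$ to this integral. There are therefore $O(n(\log n)^4)$ exceptional cells. By Proposition 6.1, (22) and $D\ge0$, the supremum of $R$ over them is at most $(1+d+o_P(1))\sqrt{2\log n}$. This is below $z_n$ with probability tending to one.

On the other cells, Lemma 6.2 and (22) give $R=Z+o_P((\log n)^{-1/2})$ uniformly. These cells form a fraction $1-o(1)$ of all cells. Proposition 6.1 now gives $P(M\le z_n)\to1-\alpha$. ∎
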